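\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title[Node Duplication and TSP Facets]{Node Duplication Does Not Preserve Facets of the Symmetric Travelling Salesman Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Node duplication, or 0-node lifting, is the standard way to extend an inequality for the symmetric travelling salesman polytope to a larger set of cities. General conditions under which it preserves facets date from 1993, and it has remained open whether it preserves every nontrivial facet. We show that it does not. The codimension of the lifted face equals the number of components of a graph that records the neighbors of the duplicated node. For every $k\ge2$ we find a simple facet on at most $648k+820$ nodes for which this number is $k$. The worst-case codimension is therefore linear in the number of cities.
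\end{abstract}
\maketitle

\section{Introduction}

Families of facets of the symmetric travelling salesman polytope STSP($n$) are usually found in two steps. One first proves that a small inequality defines a facet, and then enlarges it by replacing its nodes with several copies. The second step is called 0-node lifting or clique lifting. Naddef and Rinaldi \cite{NR93} and Queyranne and Wang \cite{QW} gave sufficient conditions for it to preserve facets. Whether it always does so for nontrivial facets has remained open; see \cite[Section 1]{Theis}.

We answer this question in the negative. Our main result, Theorem~\ref{t:main}, says that for all $k\ge2$ and
$$n\ge 648k+820$$
there is a nontrivial facet of STSP($n$), and a node, whose duplication gives a face of STSP($n+1$) of codimension exactly $k$. For each $k$ there is also such a facet which is simple, so that none of its nodes is already a copy of another. The linear growth is the best possible up to a constant factor, by Corollary~\ref{c:linear}.

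We fix notation in Section~\ref{s:basics}. In Section~\ref{s:lift} we review the earlier lifting results and find the codimension of a lifted face, in Theorem~\ref{t:codim}. In Section~\ref{s:faces} we show that any concave and rigid weighting of a complete graph is part of a facet on a linear number of nodes; see Theorem~\ref{t:partner}. In Section~\ref{s:rigid} we design such a weighting in which a parity constraint governs the neighbors of one node. These results are combined in Section~\ref{s:facets}. Lastly, Section~\ref{s:two} looks at the case $k=2$.

\section{Basics}\label{s:basics}

Let $V$ be a set of $n\ge5$ nodes. A \emph{tour} is a Hamiltonian cycle of the complete graph on $V$. The polytope STSP($V$), or STSP($n$), is the convex hull of the incidence vectors $x$ of the tours. A \emph{weighting} $a$ of $V$ assigns a real number $a_{ij}$ to each edge $ij$ of the complete graph, and $a(T)$ is the total weight of an edge set $T$. We write valid inequalities as $a\cdot x\le\alpha$, and call a tour \emph{tight} if $a(T)=\alpha$. The facets $x_e\ge0$ are called \emph{trivial}. For any other facet, every edge lies in a tight tour.

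A \emph{potential} is a weighting of the form $\pi_i+\pi_j$. The affine hull of STSP($V$) is given by the degree equations \cite{GP}, so the potentials are exactly the weightings that are constant on all tours. Thus the codimension of a nonempty face is the dimension, modulo potentials, of the space of weightings constant on its tours. For a facet $a\cdot x\le\alpha$, each such weighting is a multiple of $a$ plus a potential.

To \emph{twist} a segment of a path or tour is to reverse it in place (a 2-opt move). Twisting the segment from $q$ to $r$ in $\dots p\,q\dots r\,r'\dots$ replaces the edges $pq,rr'$ by $pr,qr'$.

A \emph{cover} of a set $D$ is a collection of disjoint paths that together contain every node of $D$. Paths with one node are allowed. The \emph{level} of a cover is its number of paths, so a cover of level $m$ has $|D|-m$ edges. We think of each node as having two \emph{slots}, and of each edge as filling one slot at each of its nodes. A cover of level $m$ leaves $2m$ slots \emph{empty}. A node with an empty slot is an \emph{end}.

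Suppose that $V$ is the disjoint union of nonempty sets $D$ and $R$. Every tour restricts to covers of $D$ and $R$ of the same level. Conversely, any two covers of the same level can be \emph{interleaved} to form a tour, with their paths in any alternating order and in any directions.

\begin{defn}
Let $w$ be a weighting of $D$, where $|D|=N\ge3$. Let $F(m)$ be the largest weight of a cover of level $m$, and call the covers that attain it \emph{optimal}. We say that $w$ is \emph{concave} if $F(m)-F(m+1)$ is nondecreasing in $m$. We say that $w$ is \emph{rigid} if it is not constant and has the following property: if a weighting $b$ is constant on the optimal covers of level $m$ for each $2\le m\le N$, then $b=\lambda w+\nu\mathbf 1$ for some numbers $\lambda,\nu$.
\end{defn}

\section{Liftings}\label{s:lift}

For a weighting $a$ of $V$ and a node $v$, let
$$\mu_v=\max\{a_{vi}+a_{vj}-a_{ij} : i,j\in V-v,\ i\neq j\}.$$
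Deleting $v$ from a tour, and joining its two neighbors, lowers the weight by at most $\mu_v$.

\begin{defn}
To \emph{duplicate} the node $u$ in a valid inequality $a\cdot x\le\alpha$, add a node $u'$ and form the inequality $a^*\cdot x\le\alpha+\mu_u$. Here $a^*$ agrees with $a$ on $V$, and
$$a^*_{u'j}=a_{uj}\quad(j\in V-u),\qquad a^*_{uu'}=\mu_u .$$
\end{defn}

The new inequality is valid, since deleting $u'$ from a tour lowers its weight by at most $\mu_u$. Inserting $u'$ next to $u$ raises the weight by exactly $\mu_u$, and so takes tight tours to tight tours.

The \emph{tight triangular form} of the inequality \cite{NR93} is the equivalent inequality $\bar a\cdot x\ge\bar\alpha$ with
$$\bar a_{ij}=\tfrac12\mu_i+\tfrac12\mu_j-a_{ij}.$$
These coefficients satisfy the triangle inequality. In this form duplication copies the coefficients at $u$ and puts $0$ on $uu'$, so it is precisely 0-node lifting.

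Two nodes $v,v'$ are \emph{clones} if $\bar a_{vv'}=0$, and an inequality with no clones is \emph{simple}. For clones the triangle inequality gives $\bar a_{vj}=\bar a_{v'j}$ for all other $j$. Hence:
\begin{equation}\label{e:clone}
\begin{gathered}
a_{vj}-a_{v'j}\text{ does not depend on }j\in V-\{v,v'\};\\
\text{if this difference is }0,\text{ then }a_{vv'}=\mu_v=\mu_{v'}.
\end{gathered}
\end{equation}

\subsection{Known results}
Early lifting theorems for STSP($n$) are due to Maurras \cite{Maurras} and to Gr\"otschel and Padberg \cite{GP}, who used them for the subtour and comb inequalities. The general conditions of \cite{NR93} and \cite{QW} came next. Those of \cite{QW} apply to all the nontrivial facets that were known at the time. For the asymmetric polytope, Balas and Fischetti \cite{BF} proved a general theorem which carries facets over to their cloned versions.

Duplication also preserves the tight triangular facets of the graphical relaxation GTSP($n$), in which a node may be visited more than once \cite{NR91}. The tight triangular form of a nontrivial facet of STSP($n$) defines a facet of GTSP($n$) \cite{NR93}. Oswald, Reinelt and Theis \cite{ORT} showed that the converse fails for $n\ge9$, and the facets of GTSP($n$) for which it fails are called \emph{non-NR facets}. Our question can thus be phrased as asking whether a facet of STSP($n$) can lift to a non-NR facet.

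\subsection{Codimension}

\begin{defn}
The \emph{neighbor graph} of a facet at the node $u$ has node set $V-u$. It joins $i$ and $j$ when some tight tour contains the path $i\,u\,j$.
\end{defn}

The connected case of the next theorem is essentially a sufficient condition of the kind given in \cite{NR93,QW}. We will need the other cases.

\begin{theorem}\label{t:codim}
Let $a\cdot x\le\alpha$ define a nontrivial facet of STSP$(n)$, and let its neighbor graph at $u$ have $k$ components. Then duplicating $u$ gives a face of STSP$(n+1)$ of codimension $k$. Moreover $k\le(n-1)/3$.
\end{theorem}

\begin{proof}
For a component $S$, let $e^S$ be the weighting equal to $1$ on $uj$ and $-1$ on $u'j$ for $j\in S$, and to $0$ elsewhere. We claim that $e^S$ vanishes on every tight tour of the lifted inequality. Note that deleting either $u$ or $u'$ from such a tour leaves a tight tour of the original inequality (after renaming $u'$ if necessary).

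If the tour contains $i\,u\,u'j$, then $i$ and $j$ are in the same component, and the claim holds. Otherwise it has the form $i\,u\,j\dots p\,u'q\dots$, and both $ij$ and $pq$ are edges of the neighbor graph. Twisting the segment from $j$ to $p$ does not change the weight, since $u$ and $u'$ have equal coefficients. So $ip$ is an edge as well. All of $i,j,p,q$ lie in one component, and the claim follows.

The sum of the $e^S$ is a potential. Suppose that $\lambda a^*+\sum\lambda_Se^S$ is a potential. Comparing its values on $uj$ and $u'j$ shows that all the $\lambda_S$ are equal. Then $\lambda=0$, because $a^*$ is not constant on tours. Thus $a^*$ and the $e^S$ span a space of dimension $k$ modulo potentials.

Now let $b$ be constant on the lifted face. If $ij$ is an edge of the neighbor graph, there are two tight tours which differ only in that one has $i\,u\,u'j$ where the other has $i\,u'u\,j$. Therefore $b_{ui}-b_{u'i}=b_{uj}-b_{u'j}$. After subtracting a combination of the $e^S$ we may assume that $b_{uj}=b_{u'j}$ for all $j$. The restriction of $b$ to $V$ is then constant on the original tight tours, so it is a multiple of $a$ plus a potential. Subtract the same multiple of $a^*$, and the same potential with $\pi_{u'}=\pi_u$. What remains is supported on $uu'$.

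Some tight tours use $uu'$. Others do not: take a pair $ij$ attaining $\mu_u$, take an original tight tour containing $ij$, and insert $u'$ in that edge. So the remainder is zero, and the codimension is $k$.

Finally, every edge at $u$ lies in a tight tour, so no component is a single node. If $\{p,q\}$ were a component, then $x_{up}-x_{uq}$ would vanish on the facet. This is impossible, since it takes both signs on tours. So every component has at least three nodes.
\end{proof}

\begin{rem}
The obstruction occurs only when exactly one copy is added; compare \cite{QW}. Replace $u$ by a set $U$ of at least three copies, with $\mu_u$ on all the edges inside $U$, and let $b$ be constant on the resulting face. Twisting $U$ gives $b_{iv}=b'_i+\rho^S_v$ for $i\in S$ and $v\in U$. Rotating the order in which $U$ is visited shows that $b_{vv'}-\rho^S_v-\rho^S_{v'}$ is constant on the edges inside $U$. Since $|U|\ge3$, the vectors $\rho^S$ then differ from one another by constants, and a potential removes them. The argument ends as above, and the face is a facet.
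\end{rem}

\section{Weights and faces}\label{s:faces}

We now need a facet with a disconnected neighbor graph. It is easy to find a face with this property, but in passing to a facet we acquire new tight tours, which may connect the graph. Our remedy is to use a rigid weighting on part of the nodes, which survives that passage intact.

In this section $w$ is a concave and rigid weighting of a set $D$ of $N\ge3$ nodes. For a weighting $c$ of a disjoint set $R$, let $w\oplus c$ be the weighting of $D\cup R$ which extends both and is $0$ on every edge between $D$ and $R$.

\begin{defn}
A \emph{partner} of $w$ is a weighting $c$ of a set $R$, with a number $\beta$, satisfying the following.
\begin{enumerate}
\item[(P1)] Every cover $P$ of $R$ of level $m\le N$ obeys $c(P)+F(m)\le\beta$. We call $P$ \emph{tight} if equality holds.
\item[(P2)] There are nodes $r_1,\dots,r_N\in R$ such that, for each $2\le m\le N$, some tight cover of level $m$ has $r_1,\dots,r_m$ on different paths. For $m=N$ the cover can be chosen so that these nodes are ends.
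\item[(P3)] The \emph{end graph} is connected. This is the graph on $R$ which joins two nodes if they are ends of different paths in a tight cover of level $N$.
\end{enumerate}
\end{defn}

Condition (P1) says exactly that $(w\oplus c)\cdot x\le\beta$ is valid for STSP($D\cup R$). The tight tours are the interleavings of an optimal cover of $D$ with a tight cover of $R$.

\begin{theorem}\label{t:partner}
For every $n\ge81N-152$ there is a partner of $w$, with $|D\cup R|=n$, such that $(w\oplus c)\cdot x\le\beta$ defines a facet. There is also a partner with $|D\cup R|\le81N-152$ for which this inequality defines a facet and no two nodes of $R$ are clones.
\end{theorem}

The theorem follows from the next three lemmas. In the first we use short cycles to forbid combinations of choices made on alternating paths and cycles. A similar device was used by Billera and Sarangarajan \cite{BS} to realize $0/1$-polytopes as faces.

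\begin{lemma}\label{l:exist}
There is a partner of $w$ on any number of nodes $|R|\ge80N-152$.
\end{lemma}

\begin{proof}
We begin with a graph $H$. For each $2\le i\le N-1$ take a cycle $\Delta_i$ of length $12$, and \emph{mark} every fourth edge. Assign its three marked edges the labels $1$, $i-1$ and $i$. For $1\le i\le N-1$, let $q_i$ be the total number of marked edges with label $i$. Take a path $\Gamma_i$ with $4q_i+1$ edges, numbered in order, and mark its edges $3,7,\dots,4q_i-1$.

Pair the marked edges of $\Gamma_i$ with the marked edges labeled $i$. For each pair $pq$, $p'q'$ add the two edges $pp'$, $qq'$, called \emph{links}, to form a \emph{square}. Each node not on a marked edge receives a link to a new node of its own, called a \emph{port}. Join all the ports to one another. We may also add any number of extra ports, which have no links. Without these, $H$ has $36(N-2)+4(N-1)=40N-76$ nodes.

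Call a cover \emph{legal} if it uses only edges of $H$ and contains all the links. Call the marked edges of the cycles $\Delta_i$ \emph{prizes}.

\smallskip
\emph{A legal cover of level $j\le N-1$ has at most $3(j-1)$ prizes. If it has that many, they are exactly the prizes of $\Delta_2,\dots,\Delta_j$.}
\smallskip

To see this, note that the cover meets each $\Gamma_i$ and each $\Delta_i$ in a matching. Call that path or cycle \emph{broken} if the matching is not perfect. It then contains at least two ends. Let $S$ be the set of $i$ with $\Gamma_i$ broken, and let $r$ be the number of broken cycles. Then $|S|+r\le j$.

An unbroken $\Gamma_i$ has all its marked edges in the cover. Since no square can be completed, only prizes with labels in $S$ are used. If $S$ is empty there are no prizes, and the statement holds. Otherwise let
$$I=\{i\ge2:\ 1,\,i-1,\,i\in S\},$$
so that $|I|\le|S|-1$. An unbroken cycle contributes either all of its prizes or none. So for $i\notin I$ the cycle $\Delta_i$ contributes no prize if it is unbroken, and at most two if it is broken. The total is at most $3|I|+2r\le3(j-1)$. Equality forces $r=0$ and $|S|=j$ and $|I|=j-1$. For $j\ge2$ this means $S=\{1,\dots,j\}$ and $I=\{2,\dots,j\}$, which proves the statement.

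Next we attain the bound. For $0\le j\le N-1$ take all the links, the even edges of $\Gamma_1,\dots,\Gamma_j$, and the odd edges of the other $\Gamma_i$. In $\Delta_2,\dots,\Delta_j$ take the perfect matching containing the prizes, and in the other $\Delta_i$ take the opposite one. A cycle among these edges must avoid the ports and the nodes linked to them, so it must be a square. No square has been completed, so we have a cover.

For each $i\le j$, each of the two extreme nodes of $\Gamma_i$ forms a two-node path with its port. All the other paths begin and end at ports. If $j\ge1$, join the two short paths of $\Gamma_i$ by an edge between their ports for $2\le i\le j$. Join the two short paths of $\Gamma_1$ through all the remaining paths. This gives a legal cover $P_j$ of level $j$ with $3(j-1)$ prizes, in which the first nodes of $\Gamma_1,\dots,\Gamma_j$ are ends of different paths.

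If $j=0$, join all the paths into a Hamiltonian cycle of $H$. Every node lies on an edge of this cycle which is not a link. By deleting that edge, we see that \emph{every node of $H$ is an end of a legal cover of level $1$}.

Now let $R$ be the node set of two disjoint copies of $H$, with extra ports in one copy to reach the required size. A cover of $R$ is legal if it consists of a legal cover of each copy. Put $\gamma_i=F(i)-F(i+1)$. For numbers $K$ and $L$ to be chosen, define
$$c_e=3K+\begin{cases}
L & \text{if $e$ is a link},\\
K+\gamma_i/3 & \text{if $e$ is a prize of a copy of $\Delta_i$},\\
0 & \text{if $e$ is any other edge of a copy of $H$},\\
-L & \text{otherwise.}
\end{cases}$$
Let $\beta=3K(|R|-2)+L\Lambda+F(2)$, where $\Lambda$ is the total number of links.

Consider a legal cover $P$ of level $m\le N$, with levels $j,j'\ge1$ in the two copies and with $M$ prizes in all. Let $g$ be the sum of the terms $\gamma_i/3$ over its prizes. Then
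$$c(P)+F(m)-\beta=K\bigl(M-3(m-2)\bigr)+\bigl(g+F(m)-F(2)\bigr),$$
and $M\le3(m-2)$. Choose $K$ so large that the right side is negative whenever $M<3(m-2)$. If $M=3(m-2)$, then concavity gives
$$g=\sum_{i=2}^{j}\gamma_i+\sum_{i=2}^{j'}\gamma_i\le\sum_{i=2}^{m-1}\gamma_i=F(2)-F(m),$$
with equality if $j=1$ or $j'=1$. So (P1) holds for legal covers. Choosing $L$ large enough then makes it hold for all the others.

We have also shown that $P_{m-1}$ in one copy, together with any legal cover of level $1$ in the other, is tight. For (P2), let $r_1$ be any node of the second copy, and let $r_{i+1}$ be the first node of $\Gamma_i$ in the first copy. In the end graph, the first node of $\Gamma_1$ in each copy is adjacent to every node of the other copy. This gives (P3).
\end{proof}

\begin{lemma}\label{l:rotate}
If $w$ has a partner on $R$, then it has a partner on $R$ whose inequality defines a facet.
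\end{lemma}

\begin{proof}
Let $\Phi$ be the face defined by $(w\oplus c)\cdot x\le\beta$, and let $b$ be a weighting constant on $\Phi$. Take an edge $rr'$ of the end graph and distinct nodes $v,v'\in D$. At level $N$ every node of $D$ is a path by itself. So there is a tight tour in which $v$ is followed by a path beginning at $r$, then by a third node of $D$, then by a path ending at $r'$, and then by $v'$. Twisting the segment from $r$ to $r'$ gives another tight tour. Hence
$$b_{vr}-b_{v'r}=b_{vr'}-b_{v'r'}.$$
By (P3) this difference is the same for all $r\in R$. After subtracting a potential we may therefore assume that $b$ is $0$ between $D$ and $R$.

For each $2\le m\le N$, a fixed tight cover of level $m$ can be interleaved with any optimal cover of $D$ of that level. So $b$ is constant on those optimal covers. By rigidity $b=\lambda w+\nu\mathbf1$ on $D$. Subtracting the potential with $\pi=\nu/2$ on $D$ and $\pi=-\nu/2$ on $R$ brings $b$ to the form $(\lambda w)\oplus c'$.

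In particular, the facets containing $\Phi$ are defined by inequalities with left sides $(\lambda_iw)\oplus c_i$. By linear programming duality there are numbers $\sigma_i\ge0$ for which
$$w\oplus c-\sum_i\sigma_i\bigl((\lambda_iw)\oplus c_i\bigr)$$
is a potential. A potential that vanishes between $D$ and $R$ is constant on $D$, and $w$ is not constant. Thus $\sum\sigma_i\lambda_i=1$, and some $\lambda_i$ is positive. Scale that facet inequality to the form $(w\oplus c')\cdot x\le\beta'$. It is valid, so (P1) holds. It contains $\Phi$, so every cover that was tight is still tight, and (P2) and (P3) hold too.
\end{proof}

\begin{lemma}\label{l:minimal}
If a partner of $w$ has the smallest possible number of nodes, then no two nodes of $R$ are clones.
\end{lemma}

\begin{proof}
Suppose that $r,r'\in R$ are clones. Both have weight $0$ to the nodes of $D$. By \eqref{e:clone} they have equal weights to all other nodes, and $c_{rr'}=\mu_r=\mu_{r'}$. Call this number $\mu$. Taking $i,j\in D$ in the definition of $\mu_r$ gives $\mu\ge-\min w$. Since $F(N)=0$ and $F(N-1)=\max w$, we have
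$$\mu+F(N-1)>F(N).$$
It follows that in a tight cover of level $N$ the nodes $r,r'$ are not ends of different paths, and neither is a path by itself. Otherwise we could join them, or insert the lone node next to the other. This would gain $\mu$ and lower the level by one, contradicting (P1).

In particular $r$ and $r'$ are not both among $r_1,\dots,r_N$, say $r'$ is not. Restrict $c$ to $R-r'$ and replace $\beta$ by $\beta-\mu$. Inserting $r'$ next to $r$ adds exactly $\mu$ to a tour, so (P1) holds. Deleting $r'$ loses at most $\mu$, so it takes tight tours to tight tours. Hence it takes a tight cover in which $r'$ is not a path by itself to a tight cover of the same level, and the other ends remain ends.

Every path of the covers in (P2) contains one of the $r_i$, so (P2) is preserved. The edges of the end graph that avoid $r'$ are preserved too. Exchanging $r$ and $r'$ preserves tightness, so every neighbor of $r'$ in the end graph is also a neighbor of $r$. Thus the end graph stays connected, and we have a smaller partner.
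\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:partner}]
The first statement follows from Lemmas~\ref{l:exist} and~\ref{l:rotate}. For the second, apply Lemma~\ref{l:rotate} to a partner with the fewest nodes, and then apply Lemma~\ref{l:minimal} to the result.
\end{proof}

\section{A rigid weighting}\label{s:rigid}

Fix $s\ge1$. Our set $D$ consists of a node $u$ and of the following \emph{blocks}, in which each node $v$ has a \emph{class} $t_v\in\{0,\dots,s\}$.
\begin{enumerate}
\item There are ten \emph{teeth} $\{y_j,z_j\}$, with $y_j$ of class $0$ and $z_j$ of class $s$.
\item For $0\le i\le s-1$ there are three \emph{singles} $o_i,o_i',o_i''$ of class $i$. Each is a block by itself.
\item For $1\le i\le s$ there is a block $U_i$. It has three \emph{low} nodes $\ell_i,\ell_i',\ell_i''$ of class $i-1$ and two \emph{high} nodes $h_i,h_i'$ of class $i$. The exception is that $U_s$ has only one high node, $h_s=h_s'$.
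\end{enumerate}
Thus $N=8s+20$. An edge between two different blocks is \emph{ordinary}. For $v,v'\ne u$ we define
$$w_{vv'}=t_v+t_{v'}+B_{vv'},\qquad w_{uv}=t_v+\eta_v,\qquad \eta_v=\frac{3s-2-\min(t_v,s-1)}2 .$$
Here the bonus $B$ is $s$ on the edge of a tooth, $1$ on each edge inside a block $U_i$, and $0$ on ordinary edges.

The number $\eta_v$ is constant on each of the following \emph{groups}. For $i\le s-2$ the group $G_i$ is the set of nodes of class $i$. The last group $G_{s-1}$ contains the nodes of classes $s-1$ and $s$.

\begin{theorem}\label{t:rigid}
The weighting $w$ is concave and rigid. In every optimal cover, either $u$ is a path by itself, or $u$ has two neighbors and they lie in the same group.
\end{theorem}

We first describe the optimal covers, and then prove the theorem.

\subsection{Balanced covers}
Let $\tau\in\{0,\frac12,1,\dots,s\}$, which we regard as a reward for each empty slot. Put $t_u=0$, and define
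$$\theta_v=\max(\tau-t_v,0)\quad(v\neq u),\qquad\theta_u=\max\Bigl(\tau,\ \max_{v\ne u}(\eta_v-\theta_v)\Bigr).$$
Let $Q$ be a cover of level $m$ with $\varepsilon_v$ empty slots at $v$. Using $\deg v=2-\varepsilon_v$ we obtain
\begin{equation}\label{e:price}
\begin{split}
w(Q)+2\tau m={}&2\sum_v(t_v+\theta_v)+\sum_v(\tau-t_v-\theta_v)\varepsilon_v\\
&+\sum_{uv\in Q}(\eta_v-\theta_u-\theta_v)+\sum_{vv'\in Q,\ v,v'\neq u}(B_{vv'}-\theta_v-\theta_{v'}).
\end{split}
\end{equation}
The first sum does not depend on $Q$. The terms for empty slots, for edges at $u$ and for ordinary edges are all at most $0$. We call $Q$ \emph{$\tau$-balanced} if all these terms vanish, and if in each block the sum of the terms for the edges inside it is as large as any cover of that block allows. Explicitly, this means:
\begin{enumerate}
\item[(B1)] No node $v\ne u$ with $t_v>\tau$ has an empty slot, and no node with $t_v<\tau$ lies on an ordinary edge.
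\item[(B2)] If $\tau<s$, all the tooth edges are present. The edges inside each $U_i$ are as in Table~\ref{tab:U}.
\item[(B3)] The slots of $u$ are used as in Table~\ref{tab:u}.
\end{enumerate}
For (B2), note that the term of a tooth edge is $s-\tau$. For (B3), note that $\eta_v-\theta_v$ increases with the class while the class is at most $\tau$. Beyond that it equals $\eta_v$, which drops by $\frac12$ from each group to the next and is $s-\frac12$ on $G_{s-1}$.

\begin{table}[ht]
\begin{tabular}{|c|c|l|}
\hline
$\tau$ & low--low, low--high, high--high & edges inside $U_i$\\
\hline\hline
$\le i-1$ & $1,\ 1,\ 1$ & any Hamiltonian path of $U_i$\\
$i-1/2$ & $0,\ 1/2,\ 1$ & two at each high node\\
$i$ & $-1,\ 0,\ 1$ & $h_ih_i'$ if $i<s$; no low--low edge\\
$i+1/2$ & $-2,\ -1,\ 0$ & none, except possibly $h_ih_i'$\\
$\ge i+1$ & all negative & none\\
\hline
\end{tabular}
\medskip
\caption{The terms $B_{vv'}-\theta_v-\theta_{v'}$ inside $U_i$, and the covers of $U_i$ that maximize their sum.}\label{tab:U}
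\end{table}

\begin{table}[ht]
\begin{tabular}{|c|l|}
\hline
$\tau$ & each slot of $u$\\
\hline\hline
$i$, for $0\le i\le s-1$ & leads to $G_i$\\
$i+1/2$, for $0\le i\le s-2$ & leads to $G_i\cup G_{i+1}$\\
$s-1/2$ & leads to a node of class $s$, or is empty\\
$s$ & is empty\\
\hline
\end{tabular}
\medskip
\caption{The slots of $u$ in a $\tau$-balanced cover.}\label{tab:u}
\end{table}

By \eqref{e:price}, if there is a $\tau$-balanced cover of level $m$, then the optimal covers of that level are exactly the $\tau$-balanced ones.

To construct balanced covers we use \emph{plans}. A plan specifies the edges inside the blocks and the edges at $u$, forming disjoint paths. It also labels each remaining slot as empty or \emph{open}, and the slots of $u$ are never open. A \emph{completion} is a cover obtained by filling all the open slots with ordinary edges. A plan is $\tau$-balanced if its completions are. A completion exists under these conditions:
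\begin{itemize}
\item the number of empty slots is even;
\item the open slots of any one block lie on a single path of the plan;
\item if there are open slots, then some path has exactly one.
\end{itemize}
Indeed, the number of paths with exactly one open slot is then even. We join these in pairs, and thread all the paths with two open slots between the members of the first pair. Every plan below meets the three conditions. The last is always witnessed by a tooth whose free slot at $y_j$ is empty and whose free slot at $z_j$ is open.

\begin{lemma}\label{l:sweep}
For each level $1\le m\le N$ there is a $\tau$-balanced cover of level $m$, for some $\tau$.
\end{lemma}

\begin{proof}
Start with the plan consisting of the tooth edges, the path $o_0\,u\,o_0'$, and the path $\ell_i\,\ell_i'\,h_i\,h_i'\,\ell_i''$ in each $U_i$ (where $h_s\,h_s'$ is a single node). Label the free slots of $y_1$ and $y_2$ empty and all the other free slots open. This plan is $0$-balanced and has level $1$.

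We pass through stages $\tau=0,\frac12,\dots,s$. At stage $\tau=i$ we make the following moves.
\begin{enumerate}
\item[(a)] If $i\ge1$, delete $\ell_i'h_i$. Then, as a second move, delete $h_i'\ell_i''$.
\item[(b)] Relabel two open slots of class $i$ as empty. Repeat until none remain.
\item[(c)] If $i=s-1$, move both edges of $u$ so that they lead to $z_1,z_2$. If $i=s$, delete the tooth edges one at a time.
\end{enumerate}
At stage $\tau=i+\frac12$ we make these moves.
\begin{enumerate}
\item[(d)] If $i\ge1$, delete $h_ih_i'$.
\item[(e)] Delete $\ell_{i+1}\ell_{i+1}'$.
\item[(f)] If $i\le s-2$, move both edges of $u$ so that they lead to $o_{i+1},o_{i+1}'$. If $i=s-1$, delete both edges of $u$.
\end{enumerate}
Each slot that a move frees is labeled empty, except that in the last case of (f) the slots freed at $z_1,z_2$ become open. The number of open slots to be removed in (b) is even: it is $14$ for $i=0$, it is $6$ for $0<i<s$, and it is $10$ for $i=s$.

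By (B1)--(B3), all the plans of stage $\tau$ are $\tau$-balanced, and for $\tau<s$ the last of them is also $(\tau+\frac12)$-balanced. Each move adds two empty slots, and the final plan has no edges and no open slots. So every level occurs.
\end{proof}

\subsection{Proof of Theorem~\ref{t:rigid}}

\emph{Concavity.} By Lemma~\ref{l:sweep} and \eqref{e:price}, each level maximizes $F(m)+2\tau m$ for some $\tau$. Hence $F$ is concave.

\smallskip
\emph{The neighbors of $u$.} Every optimal cover is $\tau$-balanced for some $\tau$. If $\tau$ is an integer, the assertion is part of (B3). Let $\tau=i+\frac12$, and let $W$ be the set of nodes $v\ne u$ of class greater than $i$. By (B1) every node of $W$ has degree two, so an even number of edges leave $W$.

None of these edges is ordinary, again by (B1). Ten of them are tooth edges. The only other block that meets both $W$ and its complement is $U_{i+1}$. Its high nodes have all their edges inside the block, so it supplies an even number as well. Thus $u$ has either zero or two neighbors in $W$. The assertion now follows from (B3).

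\smallskip
\emph{Rigidity.} Let $b$ be constant on the optimal covers of level $m$, for each $m\ge2$. We determine $b$ in four steps.

\smallskip
\emph{Step 1: ordinary edges.} Let $p,q,r,r'$ lie in four different blocks. Choose six teeth containing none of them, and number these $1,\dots,6$. There is a $0$-balanced cover of level $2$ with paths
$$y_1z_1\dots p\,q\dots r\,r'\dots z_2y_2\qquad\text{and}\qquad y_3z_3\;z_4y_4\,u\,y_5z_5\dots z_6y_6 .$$
The first path runs through the blocks of $p,q,r,r'$ in turn, and the second runs through all the remaining blocks. Twisting the segment from $q$ to $r$ gives another $0$-balanced cover. So
$$b_{pq}+b_{rr'}=b_{pr}+b_{qr'}$$
for all such quadruples.

For $p,q,r$ in three different blocks put $t'_p=\frac12(b_{pq}+b_{pr}-b_{qr})$. By the identity just proved, this number is unchanged when $q$ or $r$ is replaced by a node from a fourth block. Any two choices of $q,r$ are connected by such replacements, through a pair from two further blocks. So $t'_p$ depends only on $p$, and $b_{pq}=t'_p+t'_q$ on every ordinary edge.

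Define $B'_{vv'}=b_{vv'}-t'_v-t'_{v'}$ on the edges inside blocks, and $\eta'_v=b_{uv}-t'_v$. For any cover $Q$,
\begin{equation}\label{e:b}
b(Q)=\sum_{v\ne u}t'_v(2-\varepsilon_v)+\sum_{\substack{e\in Q\\ e\text{ inside a block}}}B'_e+\sum_{uv\in Q}\eta'_v .
\end{equation}
In particular, $b$ takes the same value on all the completions of a plan.

\smallskip
\emph{Step 2: the blocks $U_i$.} In a cover of the kind used in Step 1, the block $U_i$ can be traversed along any of its Hamiltonian paths. So all these paths have the same total $B'$. Any two edges inside $U_i$ lie on a common Hamiltonian cycle of $U_i$. Deleting one or the other shows that $B'$ has a constant value $B'_i$ inside $U_i$.

\smallskip
\emph{Step 3: classes and groups.} Fix $0\le i\le s$. Call the three singles of class $i$ \emph{spare} if $i<s$, and call $z_1,z_2,z_3$ spare if $i=s$. Let $v$ have class $i$, or let $v\in G_i$. There is an $i$-balanced plan of level at least $2$ with open slots at $v$ and at each spare node.

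To obtain it, take the plan at the start of stage $i$. If $i=0$, modify that plan so that its empty slots are at the nodes $y_j$ of four teeth not containing $v$. If $v\in U_{i+1}$, choose the Hamiltonian path of that block to end at $v$. If $v$ is a high node of $U_i$, delete a low--high edge at $v$, leaving the low slot empty and the slot at $v$ open. In that case restore parity by making one slot empty at $o_i''$, or at $z_4$ if $i=s$.

Suppose that $v$ has class $i$, and let $o,o^*$ be two spare nodes other than $v$. We may relabel as empty an open slot at each of $v,o^*$, or else at each of $o,o^*$. The two resulting plans are $i$-balanced and have the same level. So $t'_v=t'_o$ by \eqref{e:b}. Thus $t'$ has a constant value $T_i$ on class $i$.

Now suppose that $i<s$ and $v\in G_i-\{o_i,o_i'\}$. Replace the edge $uo_i'$ by $uv$, leaving the freed slot open. The plan remains $i$-balanced and has the same level, so $\eta'_v=\eta'_{o_i'}$. The three singles play symmetric roles. Thus $\eta'$ has a constant value $Y_i$ on $G_i$.

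\smallskip
\emph{Step 4: ties.} Take the plan at the start of a stage $\tau>0$. Each move compared below can be made as the first move of that stage, giving a $\tau$-balanced plan of the next level. So moves of the same stage lower $b$ by the same amount.

At stage $i\ge1$, comparing (a) with (b) gives
$$B'_i+T_{i-1}+T_i=2T_i.$$
At stage $s$, comparing the deletion of any tooth edge $e$ with (b) gives
$$B'_e+T_0+T_s=2T_s.$$
At stage $i+\frac12$ with $i\ge1$, comparing (d) with (e) gives
$$B'_i+2T_i=B'_{i+1}+2T_i.$$
So all the $B'_i$ have a common value $\lambda$. It follows that $T_i=T_0+\lambda i$, and that $B'_e=\lambda s$ on each tooth. Finally, comparing (f) with (e) gives
$$2T_i+2Y_i-2Y_{i+1}=\lambda+2T_i\quad(i\le s-2),\qquad 2Y_{s-1}=\lambda+2T_{s-1}.$$
Hence $Y_{s-1}=T_0+\lambda(s-\frac12)$ and $Y_i=Y_{i+1}+\lambda/2$. That is, $\eta'_v=T_0+\lambda\eta_v$ for all $v$.

Altogether $b=\lambda w+2T_0\mathbf1$. Since $w$ is not constant, it is rigid.\qed

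\medskip
We record two more properties, which will rule out clones.

\begin{lemma}\label{l:twins}
\emph{(i)} No node of $D$ has the same weight on all its edges. \emph{(ii)} If $vv'$ has the largest weight, then $w_{vj}\ne w_{v'j}$ for some third node $j\in D$.
\end{lemma}

\begin{proof}
A node $v\ne u$ has different weights to the two nodes of any tooth not containing it. The node $u$ has different weights to $o_{s-1}$ and $z_1$. This gives (i).

The largest weight is $2s$, and the edges at $u$ weigh at most $2s-\frac12$. So let $v,v'\neq u$ and $w_{vv'}=2s$. If $t_v\ne t_{v'}$, take $j$ in a block containing neither node. If $t_v=t_{v'}$, then both have class $s$, so they lie in different blocks. In that case take for $j$ another node of the block of $v$.
\end{proof}

\section{Facets}\label{s:facets}

\begin{theorem}\label{t:main}
Let $k\ge2$. For every $n\ge648k+820$ there is a nontrivial facet of STSP$(n)$, and a node $u$, such that duplicating $u$ gives a face of STSP$(n+1)$ of codimension $k$. For some $n\le648k+820$ there is such a facet whose inequality is simple.
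\end{theorem}

\begin{proof}
Take the weighting $w$ of Section~\ref{s:rigid} with $s=k-1$. Then $N=8k+12$ and $81N-152=648k+820$. By Theorems~\ref{t:rigid} and~\ref{t:partner} there is a partner for which $(w\oplus c)\cdot x\le\beta$ defines a facet. We claim that the components of its neighbor graph at $u$ are
$$G_0,\ G_1,\ \dots,\ G_{s-1},\ R.$$

A tight tour restricts to an optimal cover of $D$. If $u$ is a path by itself in this cover, then both its neighbors in the tour lie in $R$. Otherwise both lie in one group, by Theorem~\ref{t:rigid}. So no edge of the neighbor graph joins two of the listed sets.

In Step 3 above we found, for each $v\in G_i-o_i$, an optimal cover of level at least $2$ containing $o_i\,u\,v$. It extends to a tight tour by (P2), so $G_i$ is connected. At level $N$ the node $u$ can be placed between any two ends of different paths of a tight cover of $R$. So $R$ is connected by (P3), and the claim holds.

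The facet is nontrivial. Indeed, for a facet $x_e\ge0$ the neighbor graph joins any two nodes $i,j$ with $ui,uj\neq e$, whereas ours has at least two components with three or more nodes. By Theorem~\ref{t:codim} the lifted face has codimension $s+1=k$.

For the last statement use the second partner of Theorem~\ref{t:partner}, so that no two nodes of $R$ are clones. If $v\in D$ were a clone of a node of $R$, then \eqref{e:clone} would make $w_{vj}$ constant over $j\in D-v$. This contradicts Lemma~\ref{l:twins}(i).

Suppose that $v,v'\in D$ are clones. Both have weight $0$ to $R$, so \eqref{e:clone} shows that they have equal weights to all other nodes and that $w_{vv'}=\mu_{v'}$. Take a tight tour which restricts to covers of level $N$, and move $v'$ next to $v$. The weight does not decrease, so the tour is still tight. Its only edge inside $D$ is $vv'$, which must therefore have the largest weight in $D$. This contradicts Lemma~\ref{l:twins}(ii). So the inequality is simple.
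\end{proof}

\begin{corollary}\label{c:linear}
Let $n\ge2116$, and let $\kappa(n)$ be the largest codimension of a face obtained by duplicating one node in a nontrivial facet of STSP$(n)$. Then
$$\left\lfloor\frac{n-820}{648}\right\rfloor\le\kappa(n)\le\frac{n-1}3 .$$
\end{corollary}

\begin{proof}
Combine Theorems~\ref{t:main} and~\ref{t:codim}.
\end{proof}

\begin{rem}
By the results of \cite{NR91,NR93} recalled in Section~\ref{s:lift}, the tight triangular forms of our lifted inequalities define facets of GTSP($n+1$). They are therefore non-NR facets, and they meet STSP($n+1$) in faces whose codimension can be linear in $n$.
\end{rem}

\section{The case $k=2$}\label{s:two}

For $s=1$ the set $D$ has $28$ nodes: the node $u$, sixteen nodes of class $0$ and eleven of class $1$. All the bonuses equal $1$, and $w_{uv}=t_v+\frac12$. There is only one group. Following the moves of Lemma~\ref{l:sweep} gives Table~\ref{tab:two}.

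\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
level $m$ & $F(m)$ & degree of $u$ in an optimal cover\\
\hline\hline
$1,\dots,9$ & $36$ & $2$\\
$10$ & $35$ & $2$ or $0$\\
$11,\dots,28$ & $56-2m$ & $0$\\
\hline
\end{tabular}
\medskip
\caption{The optimal covers for $s=1$.}\label{tab:two}
\end{table}

At level $10$ an optimal cover either isolates $u$ or splits $U_1$ into two paths. This tie fixes the weight of the edges at $u$ relative to the others. The parity argument in Theorem~\ref{t:rigid} prevents $u$ from having degree one at any level. So every tight tour of the facet has either zero or two edges from $u$ to $R$. Before duplication this is only a parity condition, and it costs no dimension. After duplication it becomes the linear equation
$$\sum_{r\in R}x_{ur}=\sum_{r\in R}x_{u'r},$$
and the lifted face is a ridge.

This example has at most $2116$ nodes, a bound that we have not tried to optimize. Its coefficients on $D$, and between $D$ and $R$, are explicit. Those on $R$ come from the existence argument of Lemma~\ref{l:rotate}. We do not know the smallest $n$ for which duplication can fail to preserve a nontrivial facet, nor whether $\kappa(n)/n$ has a limit.

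\end{document}
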